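\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title[Non-inner automorphisms by counting]
{A counting proof that finite $p$-groups of coclass 3 \\ have non-inner automorphisms of order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Finite $p$-groups, non-inner automorphisms, derivations, coclass}

\begin{abstract}
We give a short proof that a non-abelian finite $p$-group of coclass $3$ has a non-inner automorphism of order $p$. The automorphism is found by comparing the numbers of derivations on two quotients of the group. The proof covers every prime and quotes only textbook results.
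\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a problem raised by Berkovich in 1973 \cite[Problem 4.13]{Kou}.

\vspace{.1in}

\noindent{\bf Conjecture.} A non-abelian finite $p$-group always has a non-inner automorphism of order $p$.

\vspace{.1in}

Gasch\"utz \cite{Gas} had shown that such a group has a non-inner automorphism of $p$-power order. The conjecture was verified for groups of class $2$ by Liebeck \cite{Lie} and Abdollahi \cite{Abd}, for regular groups by Schmid \cite{Sch}, and for groups with $C_G(Z(\Phi(G)))\ne\Phi(G)$ by Deaconescu and Silberberg \cite{DS}. Groups of class $3$ and of coclass $2$ were treated in \cite{AGW} and \cite{AGGRW}. The result for coclass $3$ and $p\neq3$ is the main theorem of Ruscitti, Legarreta and Yadav \cite{RLY}, who combine several earlier cases with an analysis of the upper central series and with calculations in presentations of small quotients. Komma \cite{Kom} continued in this way to coclass $4$ and $5$, for $p\geq5$. In November 2026, K{\i}zmaz \cite{Kiz} proved the whole conjecture. There is also a preprint on the conjecture by Gong, Chen, Wu and Cosme-Ll\'opez \cite{GCWC}, which we know only through the account of Mak \cite{Mak}.

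Our aim is a simpler proof of the theorem of \cite{RLY}, with $p=3$ allowed.

\vspace{.1in}

\noindent{\bf Main Theorem.} {\it Let $p$ be any prime. Every non-abelian finite $p$-group of coclass $3$ has a non-inner automorphism of order $p$.}

\vspace{.1in}

None of the results above is assumed. The closest work is \cite{Kiz}, and its plan is also ours: take a maximal elementary abelian normal subgroup $E$ of $G$, and find an automorphism of $G$ that acts on $E$ as a transvection. Lemmas \ref{schreier} and \ref{free} and the case $N=E$ of Lemma \ref{count} are in that paper. So are, for $p=2$, the division according to whether $G/E$ has a normal four-subgroup and the calculation that ends our Case 1. The following steps are different.

\begin{itemize}
\item In \cite{Kiz} the transvection is first lifted to a subgroup, and then extended to $G$ by studying the case of equality in an index inequality. This study yields the injectivity of a restriction map on $\HH^2$, which according to \cite{Mak} also appears in \cite{GCWC}. We need no such step. The inequality itself shows that $G/F$ has more derivations into $E$ than $G/E$ has, where $F$ is a hyperplane of $E$, and any of the extra ones will do (Lemma \ref{lift}). For odd $p$ this ends the proof. A related count, with values in $F$ and proved by cup products, is \cite[Lemma 3.6]{Mak}.
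\item The transfer argument of \cite[Lemma 4.3]{Kiz} is not needed.
\item For $p=2$, the proof outlined in \cite[Section 1]{Kiz} uses two further constructions. One inverts a cyclic subgroup of a quaternion group, and the other corrects the lift by a derivation into a cyclic group of order $4$. We absorb the first situation into the case where $E$ is a free module. In the second we only compose the lift with an inner automorphism.
\end{itemize}

We do not pursue the additional commutator conditions obtained in \cite{Kiz}. The coclass is used just once, to shorten a list of small groups, and Remark \ref{all} removes even this use.

The brief argument for $p=2$ in the April 2016 arXiv version of \cite{RLY} cannot replace ours. It requires a derivation on $D_8=\langle x,y\rangle$, with $x$ or $y$ of order $4$, that is trivial on $x^2$ and $y^2$ but not on $[x,y]$. However, one of these two squares equals $[x,y]$.

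Section 2 collects the facts on derivations that we need. Section 3 applies them to a putative counterexample, and Section 4 reaches a contradiction, first for odd $p$ and then for $p=2$.

All groups and modules are finite, and dimensions are taken over $\FF_p$. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. For a $p$-group $P$, the minimal number of generators is $d(P)$ and the second centre is $Z_2(P)$. The subgroups generated by the $p$-th powers and by the elements of order $p$ are $P^p$ and $\Omega_1(P)$.

\section{Preliminaries and known results}

Let $P$ be a $p$-group and $V$ a right $\FF_pP$-module, written multiplicatively. A \emph{derivation} is a map $\delta:P\to V$ with $\delta(gh)=\delta(g)^h\delta(h)$. Derivations form a vector space $\Der(P,V)$, and $\HH^1(P,V)$ is its quotient by the space of \emph{principal} derivations $g\mapsto v^{-1}v^g$. The latter space is isomorphic to $V/C_V(P)$. Put
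\[
b(P,V)=\dim\Der(P,V)-\dim V=\dim\HH^1(P,V)-\dim\HH^0(P,V).
\]
We use Shapiro's lemma and the inflation--restriction sequence \cite{Bro}. We also use that free $\FF_pP$-modules are injective, and that $V$ embeds in a free module of rank $\dim C_V(P)$.

The first lemma is Schreier's index inequality with coefficients; see \cite[Lemmas 2.1 and 2.4]{Kiz}.

\begin{lem}\label{schreier}
Let $V$ be a non-zero $\FF_pP$-module.
\begin{enumerate}
\item[(i)] If $K\leq P$, then $b(K,V)\leq|P:K|\,b(P,V)$.
\item[(ii)] If $C_P(V)\neq1$, then $b(P,V)\geq0$. If $C_P(V)$ is not cyclic, then $b(P,V)>0$.
\item[(iii)] If $\HH^1(P,V)=0$, then $V$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
By Shapiro's lemma, $b(K,V)=b(P,W\otimes V)$, where $W$ is the permutation module on the cosets of $K$. All composition factors of $W$ are trivial, so $W\otimes V$ has a series with $|P:K|$ factors isomorphic to $V$. As $\Der(P,-)$ is left exact, $b(P,-)$ is subadditive along the series. This gives (i).

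For (ii), take $K=C_P(V)$, so that $b(K,V)=(d(K)-1)\dim V$. For (iii), take $K=1$. Then $\dim V\geq|P|\dim C_V(P)$, so the embedding of $V$ in a free module of rank $\dim C_V(P)$ is onto.
\end{proof}

The passage from derivations to automorphisms is standard. Below, $\delta^j$ is the $j$-fold composite of $\delta$, and $\delta^j=1$ means that all its values are $1$.

\begin{lem}\label{aut}
Let $E$ be an elementary abelian normal subgroup of a $p$-group $G$, and let $\delta\in\Der(G,E)$. Then the restriction of $\delta$ to $C_G(E)$ is a $G$-equivariant homomorphism. The map $\alpha_\delta:g\mapsto g\delta(g)$ is an endomorphism of $G$, and $\alpha_\delta^p(g)=g\delta^p(g)$. In particular, if $\delta\ne1$ and $\delta^p=1$, then $\alpha_\delta$ is an automorphism of order $p$.
\end{lem}

\begin{proof}
Both homomorphism properties follow from the derivation rule. For equivariance, apply $\delta$ to $cg=gc^g$, where $c\in C_G(E)$. Finally, induction on $k$ gives $\alpha_\delta^k(g)=g\prod_{j=1}^k\delta^j(g)^{\binom kj}$.
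\end{proof}

For $p=2$ we need one more classical fact \cite[Theorem 5.4.10]{Gor}.

\begin{thm}\label{four}
A $2$-group with no normal subgroup isomorphic to $C_2\times C_2$ is cyclic, dihedral of order at least $16$, semidihedral or generalized quaternion.
\end{thm}

Each non-cyclic group in this list has a centre of order $2$ and a cyclic subgroup of index $2$ containing it. The elements outside that subgroup have central squares.

\section{Tools and auxiliary results}

\begin{dfn}
A non-abelian $p$-group $G$ satisfies \emph{Hypothesis A} if all its automorphisms of order $p$ are inner.
\end{dfn}

For such a group we fix a subgroup $E$ that is maximal among the elementary abelian normal subgroups, and we put
\[
Z=Z(G),\qquad C=C_G(E),\qquad H=\{y\in C : [G,y]\leq E\}.
\]
Thus $EZ\leq Z(H)$ and $H/E=(C/E)\cap Z(G/E)$. If $y\in H$ has order $p$, then $\langle y\rangle E$ is elementary abelian and normal, so $y\in E$. In particular $\Omega_1(Z)\leq E$.

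We abbreviate $b(P,E)$ to $b(P)$. If $N\leq C$ is normal in $G$, we regard $\Der(G/N,E)$ as the space of derivations of $G$ that are trivial on $N$.

\begin{lem}\label{count}
Assume Hypothesis A. Let $E\leq N\leq H$ and $B=C_H(N)$.
\begin{enumerate}
\item[(i)] Sending $y$ to the map $g\mapsto[g,y]$ induces an isomorphism $B/Z\cong\Der(G/N,E)$. In particular, $H/Z$ is elementary abelian.
\item[(ii)] Suppose that $p$ is odd or $B$ is abelian. Then $C/N$ is cyclic. If moreover $C\neq N$, then $b(G/N)=0$ and $B^p=Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map is a homomorphism with kernel $Z$. If $\delta\in\Der(G/N,E)$, then $\delta^2=1$, so $\alpha_\delta$ is conjugation by some $y\in G$. Then $\delta(g)=[g,y]$ for all $g$, and hence $y\in B$. For the last assertion take $N=E$.

(ii) Since $[H,H]\leq E\leq Z(H)$, either assumption makes $y\mapsto y^p$ a homomorphism from $B$ to $Z$. Its kernel is $E$. Therefore
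\[
|\Der(G/N,E)|=|B/Z|=\frac{|E|}{|Z:B^p|}.
\]
So $b(G/N)\leq0$, with equality only if $B^p=Z$. Now apply Lemma \ref{schreier}(ii).
\end{proof}

\begin{dfn}
The group $G$ satisfies \emph{Hypothesis B} if it satisfies Hypothesis A and $H$ is abelian.
\end{dfn}

Assume Hypothesis A. If $p$ is odd or $H$ is abelian, then $C/E$ is cyclic by Lemma \ref{count}(ii), and so $C$ is abelian. Hence, for odd $p$, Hypothesis A implies Hypothesis B. Moreover, under Hypothesis B we have $C\neq G$, and thus $\Omega_1(Z)<E$.

The next lemma is the key step.

\begin{lem}\label{lift}
Assume Hypothesis B, and let $F$ be a normal subgroup of $G$ with $\Omega_1(Z)\leq F<E$ and $|E:F|=p$. Then there is $\delta\in\Der(G,E)$ whose restriction to $E$ has kernel $F$. It satisfies $\delta(E)\leq\Omega_1(Z)$ and $\delta^3=1$. If $[H,G]\leq F$, then also $\delta(H)\leq\Omega_1(Z)$.
\end{lem}

\begin{proof}
We show that $b(G/F)>b(G/E)$, using Lemmas \ref{schreier}(ii) and \ref{count}.

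If $C=E$, then $\Der(G/E,E)\cong E/Z$, so $b(G/E)<0$. On the other hand $b(G/F)\geq0$, since $E/F$ acts trivially on $E$.

If $C\neq E$, then $b(G/E)=0$ and $H^p=Z$. Choose $t\in H$ with $1\neq t^p\in\Omega_1(Z)$. The group $\langle t\rangle E/F\cong C_p\times C_p$ acts trivially on $E$, so $b(G/F)>0$.

Thus some derivation $\delta$ is trivial on $F$ but not on $E$. Since $[E,G]\leq F$, equivariance shows that $\delta(E)$ is central in $G$. The same applies to $\delta(H)$ if $[H,G]\leq F$. Finally, $\delta^2(G)\subseteq\Omega_1(Z)\leq F$, so $\delta^3=1$.
\end{proof}

The following lemma will show that such derivations give non-inner automorphisms; compare \cite[Proposition 3.4 and Lemma 4.1]{Kiz}.

\begin{lem}\label{free}
Assume Hypothesis B. If $s\in G\setminus C$ and $s^p\in EZ$, then $E$ is a free module for the group $\langle sC\rangle$ of order $p$. In particular $\dim E=p\dim C_E(s)$, and $C_E(s)=[E,s]$ if $p=2$.
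\end{lem}

\begin{proof}
If $C=E$, then $\Der(G/E,E)\cong E/Z$, so $\HH^1(G/E,E)=0$. Hence $E$ is free for $G/E$, and so for each of its subgroups.

Let $C\neq E$. As $Z=H^p$ and $H/E$ is central in $G/E$, we may multiply $s$ by an element of $H$ and assume that $s^p\in E$. Let $S=\langle sE\rangle$, and let $T\leq H/E$ have order $p$. A derivation $S\to E$ and a homomorphism $T\to C_E(s)$ multiply to give a derivation of $S\times T$. Therefore
\[
\dim\HH^1(S,E)=b(S)+\dim C_E(s)\leq b(S\times T).
\]
Since $b(G/E)=0$, Lemma \ref{schreier}(i) gives $b(S\times T)\leq0$, and Lemma \ref{schreier}(iii) applies.
\end{proof}

\section{Proof of the Main Theorem}

For odd primes the work is already done.

\begin{thm}\label{odd}
If $p$ is odd, then no $p$-group satisfies Hypothesis A.
\end{thm}

\begin{proof}
Such a group would satisfy Hypothesis B. Take $F$ and $\delta$ as in Lemma \ref{lift}. As $p\geq3$, we have $\delta^p=1$. So $\alpha_\delta$ has order $p$, and is conjugation by some $s$ with $s^p\in Z$ and $C_E(s)=F$. Lemma \ref{free} gives $\dim E=p(\dim E-1)$, which is impossible for odd $p$.
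\end{proof}

For $p=2$ two points remain: $H$ need not be abelian, and $\alpha_\delta$ may have order $4$. We deal with them in turn.

\begin{lem}\label{reduce}
Let $G$ be a $2$-group of coclass $3$ satisfying Hypothesis A. Then $H$ is abelian and $H\neq E$.
\end{lem}

\begin{proof}
Suppose first that $H$ is not abelian, and let $B$ be any maximal abelian subgroup of $H$. As $H/Z$ is elementary abelian, we can write $B/EZ=N/EZ\times Z(H)/EZ$. Then $C_H(N)=B$, so $H/N$ is cyclic by Lemma \ref{count}(ii), and hence has order at most $2$. It follows that $N=B$ has index $2$ in $H$, that $Z(H)=EZ$, and that $B^2=Z$.

Two distinct maximal abelian subgroups of $H$ now meet in $Z(H)$, so $|H:EZ|=4$. For any $i\in H\setminus EZ$ we may therefore take $B=\langle i\rangle EZ$. This gives $Z=\langle i^2\rangle Z^2$, that is, $Z=\langle i^2\rangle$. Choose non-commuting $i,j\in H$, and replace $j$ by an odd power so that $i^2j^2=1$. Then $Z$ is generated by $(ij)^2=[j,i]\in E$, so $|Z|=2$.

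Consequently, if either assertion of the lemma fails, then $Z\leq E=Z(H)$. Put $\Gamma=G/H$. Lemma \ref{count}(i) gives $\Der(\Gamma,E)\cong E/Z$, so $\HH^1(\Gamma,E)=0$. We may thus identify $E$, written additively, with the right module $(\FF_2\Gamma)^r$, where $r=\dim Z$.

Suppose that $|\Gamma|\geq4$. Choose a central involution $\sigma\in\Gamma$ and an element $\gamma\in\Gamma\setminus\langle\sigma\rangle$. Left multiplication by $1+\gamma$ induces a $\Gamma$-homomorphism $E/Z\to E$, which extends to $H/Z$ because $E$ is injective. The resulting map $H\to E$ extends to some $\delta\in\Der(G,E)$, by the exact sequence
\[
\HH^1(G,E)\longrightarrow\Hom_G(H,E)\longrightarrow\HH^2(\Gamma,E)=0.
\]
The derivation $\eta=(1+\sigma)\delta$ has trivial square, since $(1+\sigma)(1+\gamma)(1+\sigma)=0$. So $\alpha_\eta$ is an involution, and it acts on $E$ as left multiplication by $\sigma+\gamma+\sigma\gamma$. It is not inner, because inner automorphisms permute the natural basis of $(\FF_2\Gamma)^r$. Hence $|\Gamma|\leq2$.

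If $H=E$, then $|\Gamma|=2$ and $G$ splits over the free module $E$, so $G\cong C_2^{\,r}\wr C_2$. Coclass $3$ forces $r=2$. Interchanging the two factors of $C_2^{\,2}$ gives an involution of $G$ that moves central elements, a contradiction.

If $H$ is not abelian, then $r=1$ and $|G|=4|E||\Gamma|\in\{8,32\}$. Coclass $3$ forces order $32$ and class $2$. As $|Z|=2$, the group $G$ is extraspecial, and so is a central product of $D_8$ with $D_8$ or $Q_8$. Interchange two generating involutions of the first factor, and fix the second factor pointwise. This involution acts non-trivially on the abelian group $G/Z$, again a contradiction.
\end{proof}

Together with Theorem \ref{odd} and Lemma \ref{reduce}, the next result proves the Main Theorem.

\begin{thm}\label{even}
No $2$-group satisfies Hypothesis B with $H\neq E$.
\end{thm}

\begin{proof}
Suppose that $G$ does. Then $C$ is abelian, $C/E$ is cyclic, $b(G/E)=0$, and $Z=H^2\cong H/E$ is cyclic. Let $z$ be the involution of $Z$, so that $\langle z\rangle<E$. By Lemma \ref{count}(i), all $|E|$ members of $\Der(G/E,E)$ are trivial on $C$. If $|E|=4$, then $|G:C|=2$ and $G/C$ has only two derivations into $E$. Hence $n=\dim E\geq3$.

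\vspace{4pt}

\noindent{\bf Case 1.} \emph{$G/E$ has a normal subgroup $U\cong C_2\times C_2$.}

If $U$ contains the involution of $C/E$, which lies in $H/E$, let $sE$ be another involution of $U$. Otherwise let $sE$ be an involution of $U\cap Z(G/E)$. In both cases $s\notin C$, $s^2\in E$ and $[s,G]\leq H$. By Lemma \ref{free}, $[E,s]=C_E(s)$ has dimension $n/2>1$. So
\[
F_0=\{a\in E:[a,s]\in\langle z\rangle\}
\]
is a proper subgroup of $E$. Both $F_0$ and $C_H(s)$ are normal in $G$, because $H$ is abelian and $sH$ is central in $G/H$. Apply Lemma \ref{lift} with some $F\geq F_0$ to obtain $\delta$.

For $h\in H$, the equation $[h,s^2]=1$ gives $[h,s]\in C_E(s)=[E,s]$. Hence $H=C_H(s)E$ and $[H,G]\leq C_E(s)[E,G]\leq F$. It follows that $\delta(H)\leq\langle z\rangle$.

Next, $s^2\in C_E(s)\leq F$, so $\delta(s)^s\delta(s)=1$ and $\delta(s)\in C_E(s)=[E,s]$. Multiplying $\delta$ by a principal derivation, which does not change it on $H$, we may assume that $\delta(s)=1$. Applying $\delta$ to $sg=gs[s,g]$ now gives
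\[
\delta(g)=\delta(g)^s\,\delta([s,g])\in\delta(g)^s\langle z\rangle\qquad(g\in G).
\]
Thus $\delta(G)\subseteq F_0\leq F$, and $\delta^2=1$. So $\alpha_\delta$ has order $2$, and is conjugation by some $y$ with $y^2\in Z$ and $C_E(y)=F$. Lemma \ref{free} gives $n=2(n-1)$, contrary to $n\geq3$.

\vspace{4pt}

\noindent{\bf Case 2.} \emph{$G/E$ is one of the groups in Theorem \ref{four}.}

Let $L/E=\langle lE\rangle$ be $G/E$ if this group is cyclic, and a cyclic subgroup of index $2$ otherwise. As $H/E$ is central, $H=\langle h\rangle E$ for some $h\in\langle l\rangle$, and then $h\in Z(L)$. Since $Z=H^2=\langle h^2\rangle$, we have $h\notin Z$, so $L\neq G$. Therefore $H/E=Z(G/E)$ has order $2$, $Z=\langle z\rangle$, and $g^2\in H$ for all $g\in G\setminus L$.

Let $g\in G\setminus L$. For $v\in H\cap Z(L)$, the element $[v,g]\in E$ commutes with $L$. It also commutes with $g$, because $[v,g^2]=1$. So $v\mapsto[v,g]$ is a homomorphism $H\cap Z(L)\to Z$ with kernel $Z$. Hence $H\cap Z(L)=\langle h\rangle$, $[h,g]=z$ and $C_E(l)=Z$. Thus $l$ acts on $E$ as a single Jordan block of size $n\geq3$. It follows that $F=[E,l]=[E,G]$ has index $2$ in $E$, and contains $E\cap Z_2(G)$ and $[H,G]$.

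We claim that
\begin{equation}\label{cent}
C_E(g)=[E,g]\leq F\qquad\text{for all }g\in G\setminus L.
\end{equation}
First, $z\in[E,g]$. If $g^2\in E$, this follows from Lemma \ref{free}, as $[h,g]\neq1$ shows that $g\notin C$. Otherwise $g^2=he$ with $e\in E$, and then $[e,g]=z$. For the same reason $z\in[E,gl]$. Now $[E,g]$ and $[E,gl]$ have dimension at most $n/2$, because $g^2$ and $(gl)^2$ centralize $E$. They intersect non-trivially, and their product $[E,G]$ has dimension $n-1$. So both have dimension $n/2$, which proves \eqref{cent}.

Take $\delta$ as in Lemma \ref{lift}, so that $\delta(H)=Z$, and put $\alpha=\alpha_\delta$. The derivation $\delta^2$ is trivial on $E$ and takes values in $Z$. By Lemmas \ref{aut} and \ref{count}(i), $\alpha^2$ is therefore conjugation by some $w\in H\cap Z_2(G)$. The automorphism $\alpha$ itself is not inner: an element inducing it would be central modulo $E$, so would lie in $H$ and centralize $E$. By Hypothesis A, then, $\alpha^2\neq1$. As $G\setminus L$ generates $G$, there is $g\in G\setminus L$ with $[g,w]=\delta^2(g)=z$. Put $a=\delta(g)$, and note that $a\notin F$.

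The element $\delta(g^2)=[a,g]$ lies in $Z$ and is non-trivial by \eqref{cent}, so it equals $z$. Hence $wa$ commutes with $g$. Neither $wa$ nor $g^2$ lies in $E$. Indeed, by \eqref{cent}, $g^2\in E$ would give $g^2\in F$ and $\delta(g^2)=1$. Likewise $wa\in E$ would give $wa\in F$ and $w\in E\cap Z_2(G)\leq F$, whence $a\in F$. As $|H:E|=2$, we conclude that
\[
wag^2\in C_E(g)=[E,g].
\]
Write $wag^2=[e,g]$ with $e\in E$, and put $y=ge$. Then $y^2=g^2[e,g]$ and $\delta(y)^y\in aZ$. The square of the automorphism $x\mapsto\alpha(x)^y$ is conjugation by
\[
w\,\alpha(y)\,y=w\,y^2\,\delta(y)^y\in wag^2[e,g]Z=Z.
\]
So $x\mapsto\alpha(x)^y$ is a non-inner automorphism of order $2$, a contradiction.
\end{proof}

\begin{rmk}\label{all}
The coclass was used only in the last two paragraphs of the proof of Lemma \ref{reduce}, and the groups it excluded are easily treated. For $C_2^{\,r}\wr C_2$ with $r>2$, the argument for $r=2$ applies. For $D_8$ and $Q_8$, interchange two generators of the same order.

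There remains the case where $H$ is not abelian, $|G:H|=2$, $|G|=32$ and $G$ has class greater than $2$. Let $Z=\langle z\rangle$ and $x\in G\setminus H$. Then $i=x^2\notin E$, since otherwise $[H,x]\leq C_E(x)=Z$ and $G$ has class $2$. Choose $j\in H$ with $[j,i]=z$, and put $u=[j,x]$. Then $u^x=uz$ and $H=\langle i,j\rangle\times\langle u\rangle\cong Q_8\times C_2$. The automorphism $\theta:i\mapsto i^{-1}$, $j\mapsto j$, $u\mapsto uz$ of $H$ satisfies $\theta(v^x)=\theta(v)^{x^{-1}}$ for $v=i,j,u$. So it extends by $x\mapsto x^{-1}$ to an involution of $G$, which acts non-trivially on the abelian group $G/E$.

Thus the argument also reproves K{\i}zmaz's theorem that the conjecture holds for all non-abelian finite $p$-groups.
\end{rmk}

\end{document}
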